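\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of a global Harnack inequality]{A short proof of the global Harnack inequality for Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harnack inequality, Li-Yau estimate, maximum principle, Schr\"odinger operator, uniqueness of positive solutions}

\begin{document}

\begin{abstract}
We give a short proof of the global Harnack inequality of Andrews, Hauer and Slegers for the heat equation with a potential on a complete manifold with nonnegative Ricci curvature. The ordinary one-point maximum principle yields a local Li-Yau estimate which has the sharp leading term and does not involve the gradient of the potential. This estimate replaces the multi-point argument, the boundary analysis and the approximation by Neumann problems, and it makes the assumption of a convex exhaustion unnecessary. It also shows that every positive solution is given by the Schr\"odinger semigroup, so that no condition on the growth or the initial values of the solution is needed.
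\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a complete, connected Riemannian manifold of dimension $d$, without boundary and with $\Ric\geq0$. Li and Yau \cite{LY} obtained Harnack inequalities for positive solutions of
\begin{equation}\label{eq:main}
\partial_tu=\Delta u-Vu\qquad\text{in $M\times(0,\infty)$}
\end{equation}
by bounding $-\Delta\log u$ from above and integrating along curves. Their bound depends on $\Delta V$ and on the growth of $\nabla V$. Lee \cite{Lee} proved the sharp estimate
\begin{equation}\label{eq:b}
-\Delta\log u\leq b(t):=
\begin{cases}dk\coth(2kt)&\text{if $k>0$,}\\ d/(2t)&\text{if $k=0$,}\end{cases}
\end{equation}
and the resulting Harnack inequality, for potentials with $\Delta V\leq2dk^2$ and $|\nabla V|$ bounded. The second condition excludes the model potential $k^2|x|^2$ on $\R^d$.

Andrews, Hauer and Slegers \cite{AHS} found a Harnack inequality that requires no bound on $\nabla V$. They compare the solution at two space-time points on a compact domain with Neumann boundary conditions, using the second variation of an energy and a separate analysis at the boundary. They then exhaust $M$ by suitably convex domains, whose existence they assume under the name \emph{$V$-approximability}. Their method has since been extended to viscosity solutions of nonlinear equations \cite{AHS2,JL}, where its low regularity requirements are essential. We show here that for the linear equation \eqref{eq:main} there is a shorter route.

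\begin{definition}
For $0<s<t$ and a $C^1$ curve $\gamma:[s,t]\to M$, let
\[
E[\gamma]:=\int_s^t\tfrac14|\dot\gamma|^2+V(\gamma)\dd\tau .
\]
We write $\omega(x,y;t,s)$ for the minimum of $E$ over curves with $\gamma(s)=y$ and $\gamma(t)=x$, and call a minimiser a \emph{$V$-geodesic}.
\end{definition}

Minimisers exist by the direct method when $V\in C^2(M)$ is bounded from below. A \emph{solution} is a classical one, of class $C^{2,1}(M\times(0,\infty))$. The following is \cite[Theorem 1.1]{AHS}, with curves parametrised over $[s,t]$ and with the assumption of $V$-approximability removed.

\begin{theorem}\label{thm:harnack}
Let $M$ be as above and let $V\in C^2(M)$ be bounded from below. Let $A,\beta:[0,\infty)\to[0,\infty)$ be strictly increasing and differentiable, with $\beta(0)=0$, and assume that
\begin{equation}\label{eq:hyp}
\int_s^t\frac d2A'(\tau)^2+A(\tau)^2\Delta V(\gamma(\tau))\dd\tau
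\leq A(t)^2\frac{\beta'(t)}{\beta(t)}-A(s)^2\frac{\beta'(s)}{\beta(s)}
\end{equation}
whenever $0<s<t$ and $\gamma:[s,t]\to M$ is a $V$-geodesic. If $u$ is any positive solution of \eqref{eq:main}, then
\begin{equation}\label{eq:harnack}
u(x,t)\geq u(y,s)\frac{\beta(s)}{\beta(t)}e^{-\omega(x,y;t,s)}
\qquad\text{for all $x,y\in M$ and $0<s<t$.}
\end{equation}
\end{theorem}

The proof rests on one observation. When the Li-Yau computation for $v=\log u$ is localised, the cutoff creates an error proportional to $|\nabla v|$. Li and Yau absorb it by subtracting a multiple of $|\nabla v|^2$ from $-\Delta v$, and the evolution of this term brings in $\nabla V$. We add a multiple of $v$ itself instead. Its evolution supplies the good term $-|\nabla v|^2$, and $V$ enters only through its sign. The result is Lemma \ref{lem:local} below.

The use of $\log(\sup u/u)$ as an auxiliary function goes back to Hamilton \cite{Ham}, and was localised by Souplet and Zhang \cite{SZ}. For $V=0$, the closest estimates to Lemma \ref{lem:local} known to us are the local bounds for $-\Delta\log u$ of Zhang \cite{Zha} and of Arnaudon and Thalmaier \cite[Section 5]{AT}, whose error terms contain $\sup|\nabla\log u|$.

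Lemma \ref{lem:local} immediately gives the Harnack inequality for solutions of the form $P_tf$, where $P_t$ is the minimal semigroup generated by $\Delta-V$. These include the semigroup solutions with $L^2$ initial data, for which the limiting argument in \cite{AHS} is carried out. To reach every positive solution, we prove a uniqueness theorem of Widder type \cite{Wid}.

\begin{theorem}\label{thm:widder}
Let $M$ be as above, and let $V\in C^2(M)$ be bounded from below with $\Delta V$ bounded from above. Then every positive solution of \eqref{eq:main} satisfies $u(\cdot,t)=P_{t-s}u(\cdot,s)$ for all $0<s<t$.
\end{theorem}

This step is not a formality, since uniqueness of nonnegative solutions can fail for potentials of superquadratic growth; see \cite{Mur,IM}.

\begin{remark}
Replacing $V$ by $V+c$ and $u$ by $e^{-ct}u$ adds $c(t-s)$ to $\omega$, multiplies $P_t$ by $e^{-ct}$, and leaves both theorems unchanged. We therefore assume $V\geq0$ throughout.
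\end{remark}

Section \ref{sec:semigroup} contains the local estimate and proves Theorem \ref{thm:harnack} for semigroup solutions. Section \ref{sec:general} proves Theorem \ref{thm:widder} and with it the general case.

\section{The semigroup case}\label{sec:semigroup}

\subsection{Preliminaries}
Besides the Bochner formula and the maximum principle, we use three standard facts.

\emph{Regularity.} Since $V\in C^2$ does not depend on time, the interior Schauder estimates \cite{Fri}, applied to difference quotients, show that $\nabla u$ and $\partial_tu$ are of class $C^{2,1}$ for every solution $u$.

\emph{Laplacian comparison.} If $\rho$ is the distance from a point, then $|\nabla\rho^2|=2\rho$ and $\Delta\rho^2\leq2d$. On the cut locus this holds in the sense of Calabi \cite{Cal}: $\rho^2$ is touched from above by smooth functions that satisfy these relations at the point of contact, the second up to an arbitrarily small error. In maximum principle arguments we may therefore compute as if $\rho^2$ were smooth. We fix $o\in M$ and write $r=\dist(o,\cdot)$.

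\emph{The minimal semigroup.} The kernel of $P_t$ is the increasing limit of the Dirichlet heat kernels of $\Delta-V$ on an exhaustion of $M$, as in \cite{Dod}. It is positive and symmetric, $P_t1\leq1$, and $P_{t+s}=P_tP_s$. For bounded $f$, the function $P_tf$ solves \eqref{eq:main}, and it is continuous up to $t=0$ if $f$ is also continuous. If $U\geq0$ is continuous for $t\geq s$ and $\partial_tU\geq\Delta U-VU$ for $t>s$, then
\begin{equation}\label{eq:minimal}
P_{t-s}U(\cdot,s)\leq U(\cdot,t).
\end{equation}
We write $H_t$ for this semigroup when $V=0$.

\subsection{A local Li-Yau estimate}
In this subsection we assume $\Delta V\leq2dk^2$ with $k\geq0$. The function $b$ in \eqref{eq:b} is positive and decreasing, and
\begin{equation}\label{eq:riccati}
b'=2dk^2-\frac2db^2,\qquad \frac d{2t}\leq b(t)\leq\frac d{2t}+dk .
\end{equation}

\begin{lemma}\label{lem:local}
Let $u$ be a positive solution of \eqref{eq:main}, and suppose that $v=\log u\leq N$ on $\overline B_\delta(p)\times[t_0,t_1]$, where $0<t_0<t_1$. Then, with $c_d=2d(d+10)$,
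\[
-\Delta v(p,t_1)\leq b(t_1-t_0)+\frac{c_d}{\delta^2}\bigl(1+N-v(p,t_1)\bigr).
\]
\end{lemma}

\begin{proof}
Let $L=\partial_t-\Delta-2\nabla v\cdot\nabla$ and $w=-\Delta v=|\nabla v|^2-\partial_tv-V$. The last expression shows that $w\in C^{2,1}$. We have $L\partial_tv=0$ and $LV=-\Delta V-2\nabla v\cdot\nabla V$, while the Bochner formula gives
\[
L|\nabla v|^2=-2|\nabla^2v|^2-2\Ric(\nabla v,\nabla v)-2\nabla v\cdot\nabla V .
\]
Hence, as in \cite{LY}, $Lw\leq2dk^2-\frac2dw^2$. By \eqref{eq:riccati}, the function $z=w-b(t-t_0)$ satisfies $Lz\leq-\frac2dz^2$ wherever $z>0$. Moreover,
\[
Lv=-|\nabla v|^2-V\leq-|\nabla v|^2 .
\]

Put $\eta=1-\dist(p,\cdot)^2/\delta^2$ and $a=c_d/\delta^2$, so that $|\nabla\eta|\leq2/\delta$ and $-\Delta\eta\leq2d/\delta^2$ on $B_\delta(p)$. It suffices to show that
\[
F:=\eta^2z-a(1+N-v)\leq0\qquad\text{on $\overline B_\delta(p)\times(t_0,t_1]$.}
\]
The function $F$ is negative where $\eta=0$ and for $t$ near $t_0$. If the claim fails, then $F$ has a positive maximum, at which
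\[
\eta^2z>a,\qquad \eta\nabla z=-2z\nabla\eta-\frac a\eta\nabla v,\qquad LF\geq0 .
\]
At this point $0<\eta z-a/\eta<\eta z$ and $0<z<\eta^2z^2/a$. Therefore
\begin{align*}
LF&=\eta^2Lz+z\bigl(6|\nabla\eta|^2-2\eta\Delta\eta\bigr)
-4\Bigl(\eta z-\frac a\eta\Bigr)\nabla\eta\cdot\nabla v+aLv\\
&\leq-\frac2d\eta^2z^2+\frac{24+4d}{\delta^2}z+\frac8\delta\eta z|\nabla v|-a|\nabla v|^2\\
&<\Bigl(-\frac2d+\frac{24+4d}{a\delta^2}+\frac{16}{a\delta^2}\Bigr)\eta^2z^2=0,
\end{align*}
a contradiction.
\end{proof}

\begin{corollary}\label{cor:semigroup}
Every bounded positive solution of \eqref{eq:main} satisfies \eqref{eq:b}. For every measurable $f\geq0$, all $x,y\in M$ and all $0<s<t$,
\begin{equation}\label{eq:semigroup}
P_tf(x)\geq P_sf(y)\exp\Bigl(-\int_s^tb(\tau)\dd\tau-\omega(x,y;t,s)\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
For the first claim, let $\delta\to\infty$ and then $t_0\to0$ in Lemma \ref{lem:local}. If $f$ is bounded and not almost everywhere zero, this applies to $v=\log P_tf$. Along any curve $\gamma$,
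\[
\frac{\mathrm d}{\mathrm d\tau}v(\gamma(\tau),\tau)
=\Delta v+|\nabla v|^2-V+\nabla v\cdot\dot\gamma
\geq-b(\tau)-V-\tfrac14|\dot\gamma|^2 ,
\]
and integration gives \eqref{eq:semigroup}. For general $f$, apply this to $\min(f,n)$ and use monotone convergence.
\end{proof}

\subsection{The functions $A$ and $\beta$}
It remains to compare $b$ with $\beta'/\beta$.

\begin{lemma}\label{lem:hyp}
Under the assumptions of Theorem \ref{thm:harnack}, $\sup_M\Delta V=2dk^2$ for some $k\in[0,\infty)$, and the corresponding function $b$ satisfies $b\leq\beta'/\beta$.
\end{lemma}

\begin{proof}
Let $G=A^2\beta'/\beta\geq0$, and fix $x\in M$ and $0<s<t$. Divide $[s,t]$ into intervals of equal length $h$, and on each choose a $V$-geodesic from $x$ to $x$. Such a loop has energy at most $hV(x)$, and so has length at most $2h\sqrt{V(x)}$. Summing \eqref{eq:hyp} over the loops and letting $h\to0$, we obtain
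\begin{equation}\label{eq:K}
\int_s^t\frac d2A'^2+KA^2\dd\tau\leq G(t)-G(s)
\end{equation}
with $K=\Delta V(x)$. Hence $K:=\sup_M\Delta V$ is finite and also satisfies \eqref{eq:K}. For each $\varepsilon>0$, the function $V+\varepsilon r^2$ has a minimum, at which $\Delta V\geq-2d\varepsilon$. So $K\geq0$, and we write $K=2dk^2$.

By \eqref{eq:K}, $G$ is nondecreasing. If $A(0)>0$, then $(\log\beta)'=G/A^2$ would be bounded near $0$, contradicting $\beta(0)=0$. Thus $A(s)=O(s)$, and $A(s)^2b(s)\to0$ as $s\to0$. Being monotone and everywhere differentiable, $A$ is locally absolutely continuous, and \eqref{eq:riccati} gives
\[
(A^2b)'=2AA'b-\frac2dA^2b^2+KA^2\leq\frac d2A'^2+KA^2 .
\]
Integrating over $[s,t]$, using \eqref{eq:K} and letting $s\to0$ yields $A(t)^2b(t)\leq G(t)$.
\end{proof}

By the mean value theorem, Lemma \ref{lem:hyp} implies
\begin{equation}\label{eq:beta}
\exp\Bigl(-\int_s^tb(\tau)\dd\tau\Bigr)\geq\frac{\beta(s)}{\beta(t)} .
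\end{equation}
Together with \eqref{eq:semigroup}, this proves Theorem \ref{thm:harnack} for all solutions of the form $P_tf$.

\section{The general case}\label{sec:general}

Throughout this section, $\Delta V\leq2dk^2$ and $u$ is an arbitrary positive solution of \eqref{eq:main}. We write $v=\log u$ and $v_+=\max(v,0)$.

\subsection{A growth estimate}
We first bound averages of $v_+$ by duality. Lemma \ref{lem:local} then turns this into a pointwise bound, by a weighted maximum argument of the kind used in \cite{BG,LS}.

\begin{lemma}\label{lem:growth}
For $0<s<T$, there is $\Lambda>0$ such that $v\leq\Lambda(1+r^2)$ on $M\times[s,T]$.
\end{lemma}

\begin{proof}
Let $R\geq1$. Below, $t\in[s/2,T]$, and $C$ denotes constants that are independent of $R$, $t$, $\tau$ and the points of $M$.

\emph{Step 1: averages.} Fix a continuous function $\chi\not\equiv0$ with compact support and $0\leq\chi\leq1$. Put $q(\cdot,t)=P_{T+1-t}\chi$ and $\ell=-\log q\geq0$. Corollary \ref{cor:semigroup} gives $\Delta\ell\leq b(1)$, so $H_\tau\ell\leq\ell+b(1)\tau$ by \eqref{eq:minimal}. By symmetry and \eqref{eq:minimal},
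\[
\int_Mu(\cdot,t)\,q(\cdot,t)=\int_M\chi\,P_{T+1-t}u(\cdot,t)\leq\int_M\chi\,u(\cdot,T+1)=C .
\]
Since $v=\ell+\log(uq)$, we have $v_+\leq\ell+uq$. As $H_\tau$ is a contraction on $L^1$, it follows that
\[
\int_{B_1(o)}H_{2R^2}\bigl[v_+(\cdot,t)\bigr]\leq CR^2 .
\]
Now apply \eqref{eq:semigroup} with $V=0$ and $k=0$ between $(y,\tau)$ and $(x,2R^2)$, and average over $x\in B_1(o)$. Since $\dist(x,y)\leq3R$, this gives
\begin{equation}\label{eq:average}
H_\tau\bigl[v_+(\cdot,t)\bigr](y)\leq CR^2\Bigl(\frac{R^2}\tau\Bigr)^{d/2}
\qquad\text{for $y\in\overline B_{2R}(o)$ and $0<\tau\leq R^2$.}
\end{equation}

\emph{Step 2: pointwise values.} On $\overline B_{2R}(o)\times[s/2,T]$, define the weight
\[
\kappa=\min\Bigl\{1-\frac r{2R},\ t-\frac s2\Bigr\}\in[0,1].
\]
It suffices to prove $\kappa^dv_+\leq CR^2$, because $\kappa\geq\frac12\min(1,s)$ on $\overline B_R(o)\times[s,T]$. Let $(y,t)$ be a maximum point of $\kappa^dv_+$. We may assume that the maximum is positive, and we set
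\[
\kappa_0=\kappa(y,t),\qquad\delta=\kappa_0R/2,\qquad N=2^dv(y,t).
\]
On $\overline B_{2\delta}(y)\times[t-\kappa_0/2,t]$ we have $\kappa\geq\kappa_0/2$, and hence $v\leq N$. Applying Lemma \ref{lem:local} with centre at any point of $B_\delta(y)$, we find that, at time $t$,
\[
-\Delta v\leq\lambda:=b(\kappa_0/2)+\frac{c_d(1+N)}{\delta^2}
\qquad\text{on $B_\delta(y)\cap\{v>0\}$.}
\]
Keeping $t$ fixed, consider for $x\in\overline B_\delta(y)$ and $\tau\geq0$ the function
\[
W(x,\tau)=v(x,t)-\lambda\tau-\frac N{\delta^2}\bigl(\dist(x,y)^2+2d\tau\bigr).
\]
It satisfies $\partial_\tau W\leq\Delta W$ wherever $W>0$. Also $W\leq0$ on $\partial B_\delta(y)$, and $W(\cdot,0)\leq m:=\min(v_+(\cdot,t),N)$. The maximum principle gives $W\leq H_\tau m\leq H_\tau[v_+(\cdot,t)]$. At $x=y$ and $\tau=\varepsilon\delta^2$, this reads
\[
v(y,t)\leq H_\tau\bigl[v_+(\cdot,t)\bigr](y)+\varepsilon\delta^2b(\kappa_0/2)+\varepsilon c_d+\varepsilon(c_d+2d)N .
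\]
Choose $\varepsilon=2^{-d-1}/(c_d+2d)$, so that the last term equals $v(y,t)/2$. The first term on the right is at most $CR^2\kappa_0^{-d}$ by \eqref{eq:average}, and the next two are at most $CR^2$ by \eqref{eq:riccati}. Thus $\kappa_0^dv(y,t)\leq CR^2$, as required.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:widder} and \ref{thm:harnack}}
Lemma \ref{lem:growth} places $u$ in Tychonoff's uniqueness class \cite{Tyc}, where the classical barrier applies.

\begin{proof}[Proof of Theorem \ref{thm:widder}]
Fix $0<s<T$, take $\Lambda$ from Lemma \ref{lem:growth}, and put $\theta=1/(8\Lambda)$. Let $[t_0,t_1]\subset[s,T]$ have length at most $\theta/2$. On $M\times[t_0,t_1]$, the function
\[
\Phi=(\theta+t_0-t)^{-d/2}\exp\frac{r^2}{4(\theta+t_0-t)}\geq\theta^{-d/2}e^{2\Lambda r^2}
\]
satisfies $\partial_t\Phi\geq\Delta\Phi\geq\Delta\Phi-V\Phi$, because $\Delta r^2\leq2d$. Given $\varepsilon>0$, we have $u\leq\varepsilon\Phi$ outside some ball $B$. For $n\geq\sup_Bu(\cdot,t_0)$, the maximum principle on $B$ gives
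\[
u(\cdot,t)\leq P_{t-t_0}\min(u(\cdot,t_0),n)+\varepsilon\Phi\leq P_{t-t_0}u(\cdot,t_0)+\varepsilon\Phi
\]
on $M\times[t_0,t_1]$. Letting $\varepsilon\to0$ and using \eqref{eq:minimal}, we obtain $u(\cdot,t_1)=P_{t_1-t_0}u(\cdot,t_0)$. Finitely many such steps cover $[s,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
By Lemma \ref{lem:hyp}, Theorem \ref{thm:widder} applies. For $0<t_0<s<t$, use \eqref{eq:semigroup} with $f=u(\cdot,t_0)$ at the times $s-t_0$ and $t-t_0$. Since $\omega$ depends on its time arguments only through their difference,
\[
u(x,t)\geq u(y,s)\exp\Bigl(-\int_s^tb(\tau-t_0)\dd\tau-\omega(x,y;t,s)\Bigr).
\]
Letting $t_0\to0$ and applying \eqref{eq:beta} gives \eqref{eq:harnack}.
\end{proof}

\end{document}
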